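# HAMILTONIAN-MINIMAL SUBMANIFOLDS OF PRESCRIBED TOPOLOGY IN KAEHLER MANIFOLDS WITH SYMMETRIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We combine symplectic reduction with a perturbation argument that turns minimal hypersurfaces in the real part of a quotient into Hamiltonian minimal Lagrangian submanifolds. As an application, if $M^k$ is any closed connected stably parallelizable manifold and $n$ is large, then $M\times T^{n-k}$ embeds as a Hamiltonian minimal Lagrangian submanifold in $\mathbb C^n$, in $\mathbb CP^n$ and in every compact toric Kaehler manifold of dimension $n$.

*Subject classification:* 53C42, 53D12.

## 1. Introduction

Let $L$ be a Lagrangian submanifold of a Kaehler manifold $(W,\omega)$. A variation field $\nu$ along $L$ determines the one-form $\alpha_\nu=\omega(\nu,\cdot)|_L$, and it is *Hamiltonian* when this form is exact. Following Oh, we call $L$ *Hamiltonian minimal*, or *$H$-minimal*, if its volume is stationary under compactly supported Hamiltonian variations. It is *nontrivial* if it is not minimal.

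**Proposition 1.1** ([O]). *A Lagrangian submanifold with mean curvature vector $H$ is $H$-minimal exactly when*
$$\delta\alpha_H=0.\tag{1}$$

Dong [D] reduced (1), for invariant submanifolds, to an equation on the symplectic quotient. He solved it in cohomogeneity one and obtained infinitely many nontrivial immersions of $S^1\times S^{n-1}$ and $T^n$ into $\mathbb CP^n$, with related examples in $\mathbb C^n$. Other constructions combine curves with lower dimensional solutions ([CLU], [AC], and [LZ] in the minimal case). Applied to the special Legendrian surfaces of [HK] and [HOP], they give immersions with a factor of higher genus. Joyce, Lee and Schoen [JLS] transplanted rigid examples from $\mathbb C^n$ into small balls of compact symplectic manifolds; see also [BC] and [Le].

The work closest to ours is that of Mironov [Mi] and Mironov–Panov [MP1,2], who obtain $H$-minimal embeddings in $\mathbb C^n$ and in toric varieties from Delzant polytopes. These can have complicated topology, but they are all built from real intersections of quadrics: the reduced submanifold is the real part of the quotient. As far as we know, no earlier construction allows the topology to be prescribed.

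In this paper we show that, up to a torus factor, it can be prescribed almost freely. Call a connected Kaehler manifold of complex dimension $n$ *toric* if $T^n$ acts on it effectively, by holomorphic isometries, with a fixed point. This includes $\mathbb C^n$, $\mathbb CP^n$, $\mathbb CH^n$ and all compact toric Kaehler manifolds. We prove that **for every closed connected stably parallelizable manifold $M^k$ and all sufficiently large $n$, every toric Kaehler manifold of dimension $n$ contains uncountably many nontrivial embedded $H$-minimal Lagrangian submanifolds diffeomorphic to $M\times T^{n-k}$** (Theorem 4.3 and Corollary 4.4). In particular, every closed orientable 3-manifold occurs as a factor, and every finitely presented group occurs as a direct factor of the fundamental group. We also embed $\Sigma_g\times T^{n-2}$, for every genus $g\ge2$, in $\mathbb CP^3$ and in every toric Kaehler manifold of dimension $n\ge4$ (Theorem 3.1).

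There are two main steps. We first show that a nondegenerate weighted minimal hypersurface $N$ in the real part of a quotient is surrounded by thin solutions $N\times S^1$ of the reduced equation (Theorem 2.4). We then find torus actions on $\mathbb C^n$ whose orbit volumes, after averaging over some circles, approximate any given positive function (Lemma 4.2). This lets us prescribe $N$.

Several ideas come from elsewhere. Thickening isotropic submanifolds by small circles is classical in symplectic topology (cf. [ALP]). Concentration along a nondegenerate minimal submanifold is known for hypersurfaces of constant mean curvature [MMP]. Correcting a high order approximate solution by means of a polynomially bounded inverse is the method of [MMP] and [F]. The description of torus quotients by quadrics is that of [Mi] and [MP1].

## 2. Symmetry Reduction and Lagrangian Tubes

Let $V$ be a positive function on a Riemannian manifold. A closed submanifold is *$V$-minimal* if it is critical for $\int V\,d\mathrm{vol}$. A closed Lagrangian submanifold is *$V$-stationary* if it is critical for this integral under Hamiltonian variations. Since the integral is the volume in the Hsiang–Lawson metric [HsLa], Dong's theorem takes the following form.

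**Proposition 2.1** ([D, Theorem 2.6]). *Let a torus $G$ act on a Kaehler manifold by holomorphic isometries with a moment map, and freely on an invariant open subset $\mathcal Z$ of a level set. Give $X=\mathcal Z/G$ the quotient Kaehler structure, and let $V$ be the volume of the orbits. The inverse image $L$ of a closed Lagrangian submanifold $\widetilde L\subset X$ is Lagrangian, and it is $H$-minimal if and only if $\widetilde L$ is $V$-stationary.*

If $L$ is minimal, then $\widetilde L$ is $V$-minimal, because every variation of $\widetilde L$ lifts.

Let $N$ be a closed two-sided hypersurface in a Riemannian manifold $R$. In Fermi coordinates $(p,x)$ the metric is $g_x+dx^2$. Write
$$V\,d\mathrm{vol}_{g_x}=w(p,x)\,dp,$$
where $dp$ is the volume element of $N$. Then $N$ is $V$-minimal if and only if $w_x(p,0)=0$. In that case the second variation and the Jacobi operator are
$$Q(v,v)=\int_N\big(w|dv|^2+w_{xx}v^2\big)\,dp,\qquad \mathcal Jv=-\operatorname{div}(w\nabla v)+w_{xx}v,\tag{2}$$
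with $w$ and $w_{xx}$ evaluated at $x=0$.

Let a finite group $\Gamma$ act by isometries preserving $V$, $N$ and a unit normal field of $N$. We say that $N$ is *$\Gamma$-nondegenerate* if $\mathcal J$ is injective on $\Gamma$-invariant functions, and we omit $\Gamma$ when it is trivial. We call $N$ *strongly stable* if $w_{xx}>0$ on $N$. This implies nondegeneracy.

**Lemma 2.2.** *A $\Gamma$-nondegenerate $V$-minimal hypersurface persists, as a nearby $\Gamma$-nondegenerate one, under $\Gamma$-invariant changes of the metric and of $V$ that are $C^\infty$-small near it. Strong stability also persists.*

*Proof.* Apply the implicit function theorem to invariant normal graphs of class $C^{2,\alpha}$. By elliptic estimates, the new hypersurface is $C^\infty$-close to the old one. Injectivity of $\mathcal J$ and positivity of $w_{xx}$ are open conditions. ∎

We shall meet two singular perturbation problems, and we treat them together. Let $Y$ be a closed Riemannian manifold, and let $D=1+\Delta$, with $\Delta\ge0$, act on $\mathbb R^2$-valued functions. Put $\|\mathbf u\|_l=\|D^{l/2}\mathbf u\|_{L^2}$. Let $\Pi$ be an orthogonal projection in $L^2$ commuting with $D$, and set $\mathcal H^l=\Pi H^l$ and $\mathcal H=\Pi C^\infty$. Consider functionals
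$$\mathcal E_\varepsilon(\mathbf u)=\int_Y\Phi(\varepsilon,j^\kappa\mathbf u),$$
where $\Phi$ is smooth near $\varepsilon=0$ and the zero section of the bundle of $\kappa$-jets. Let $\mathcal G_\varepsilon(\mathbf u)$ be the image under $\Pi$ of the Euler–Lagrange expression. A prime denotes the derivative in $\mathbf u$.

**Lemma 2.3.** *Assume that*

(a) *$\mathcal G_0(0)=0$, and $\mathcal G_0'(0):\mathcal H\to\mathcal H$ is onto;*

(b) *there are $c>0$ and a positive integer $a$ such that*
$$\|\mathcal G_\varepsilon'(\mathbf u)\mathbf v\|_{-\kappa}\ge c\,\varepsilon^a\|\mathbf v\|_\kappa\qquad(\mathbf v\in\mathcal H)$$
*whenever $\varepsilon>0$ is small and $\mathbf u\in\mathcal H$ is small in $C^\kappa$.*

*Then, given $l$, for all small $\varepsilon>0$ there is $\mathbf u_\varepsilon\in\mathcal H^l$ with $\mathcal G_\varepsilon(\mathbf u_\varepsilon)=0$ and $\|\mathbf u_\varepsilon\|_l=O(\varepsilon)$.*

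*Proof.* We may take $l$ to be an integer with $l-2\kappa>\frac12\dim Y$. Put $b=a(l-\kappa+1)$ and $K=2b+2$.

Let $\mathbf u^*=\sum_{j=1}^{K-1}\varepsilon^j\mathbf u_j$. For $1\le j<K$, the coefficient of $\varepsilon^j$ in the Taylor expansion of $\mathcal G_\varepsilon(\mathbf u^*)$ is $\mathcal G_0'(0)\mathbf u_j$ plus an element of $\mathcal H$ determined by $\mathbf u_1,\dots,\mathbf u_{j-1}$. By (a), we can choose the $\mathbf u_j\in\mathcal H$ successively so that $\mathcal G_\varepsilon(\mathbf u^*)=O(\varepsilon^K)$ in every Sobolev norm.

Write $\mathcal A=\mathcal G'_\varepsilon(\mathbf u^*)=\Pi P$. Here $P$ is a symmetric differential operator of order at most $2\kappa$, with coefficients bounded in $C^\infty$ uniformly in $\varepsilon$. By (b) and symmetry, $\mathcal A:\mathcal H^\kappa\to\mathcal H^{-\kappa}$ is an isomorphism. We claim that $\mathcal A\mathbf v=\mathbf f$ implies
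$$\|\mathbf v\|_{\kappa+j}\le C\varepsilon^{-a(j+1)}\|\mathbf f\|_{j-\kappa},\qquad 0\le j\le l-\kappa.\tag{3}$$
The case $j=0$ is (b). The operators $B=D^{j/2}e^{-\eta D}$, $0<\eta\le1$, commute with $\Pi$ and form a bounded family of scalar pseudodifferential operators of order $j$. Hence $[P,B]:H^{\kappa+j-1}\to H^{-\kappa}$ is uniformly bounded. Since $\mathcal AB\mathbf v=B\mathbf f+\Pi[P,B]\mathbf v$, (b) gives
$$\|B\mathbf v\|_\kappa\le C\varepsilon^{-a}\big(\|\mathbf f\|_{j-\kappa}+\|\mathbf v\|_{\kappa+j-1}\big).$$
Letting $\eta\to0$ proves (3) by induction.

Thus $\mathcal A^{-1}:\mathcal H^{l-2\kappa}\to\mathcal H^l$ has norm at most $C\varepsilon^{-b}$. Near $0$, the maps $\mathcal G_\varepsilon:\mathcal H^l\to\mathcal H^{l-2\kappa}$ have uniformly bounded second derivatives. So on the ball $\|\mathbf v\|_l\le\varepsilon^{b+1}$, the map
$$\mathbf v\mapsto\mathbf v-\mathcal A^{-1}\mathcal G_\varepsilon(\mathbf u^*+\mathbf v)$$
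has Lipschitz constant $O(\varepsilon)$, and its value at $0$ is $O(\varepsilon^{b+2})$. It therefore has a fixed point $\mathbf v$, and we take $\mathbf u_\varepsilon=\mathbf u^*+\mathbf v$. ∎

We now construct solutions of the reduced equation.

**Theorem 2.4.** *Let $X$ be a Kaehler manifold with an antiholomorphic isometric involution $\tau$, let $V>0$ be $\tau$-invariant, and let $R$ be a component of the fixed set of $\tau$. Let a finite group $\Gamma$ act by holomorphic isometries commuting with $\tau$ and preserving $V$ and $R$. Suppose that $N\subset R$ is a closed, connected, embedded, two-sided, $\Gamma$-nondegenerate $V$-minimal hypersurface.*

*Then for every small $r>0$ there is an embedded $V$-stationary Lagrangian submanifold $L_r\cong N\times S^1$, lying within distance $O(r)$ of $N$. It is not $V$-minimal, and its circles bound discs of symplectic area $\pi r^2$.*

*Proof.* **Step 1: the tubes.** Moser's proof of the Lagrangian neighbourhood theorem can be carried out equivariantly under $\Gamma$ and $\tau$. Together with Fermi coordinates on $R$, it gives coordinates $(p,\eta;x,y)\in T^*N\times\mathbb R^2$ near $N$ in which
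$$\omega=-d\beta,\qquad\beta=\eta\cdot dp+y\,dx,\qquad\tau(p,\eta;x,y)=(p,-\eta;x,-y),$$
and $\Gamma$ acts through its action on $N$. Along $R$ the cotangent fibres are tangent to the $(-1)$-eigenspaces of $d\tau$, so they are orthogonal to $R$. By compatibility with $\omega$, the metric at points of $R$ is
$$g_x\oplus dx^2\oplus g_x^{-1}\oplus dy^2.\tag{4}$$

Let $Y=N\times\mathbb R/2\pi\mathbb Z$, with points $(p,t)$. Let $\mathcal H$ consist of the smooth $\Gamma$-invariant pairs $\mathbf u=(u,h)$ of the form
$$u=u(p),\qquad h=\sum_{j\ge2}h_j(p)\sin jt.$$
The corresponding projection $\Pi$ commutes with the product Laplacian. In the rest of the proof, $d$ and $\nabla$ applied to functions differentiate along $N$ only, and $d_Y$ is the full differential.

For small $\mathbf u$, put $\rho=(1+2h_t)^{1/2}$ and define $\Psi:Y\to X$, covering the identity of $N$, by
$$x=u+r\rho\cos t,\qquad y=r\rho\sin t,\qquad\eta=-r^2dh-y\,du.\tag{5}$$
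This is an embedding, since $t$ is the polar angle of $(x-u(p),y)$. It is $\Gamma$-equivariant, and $\tau\Psi(p,t)=\Psi(p,-t)$. Substitution gives
$$\Psi^*\beta=d_Y\sigma-\tfrac12r^2dt,\qquad\sigma=r^2\big(\tfrac12\rho^2\sin t\cos t-h\big).\tag{6}$$
So $\Psi$ is Lagrangian, and its circles bound discs of area $\pi r^2$.

Vary $\mathbf u$ in the direction $\mathbf v=(v,k)$, and let $\nu$ be the variation field of $\Psi$. Differentiating (6) and using Cartan's formula, we find $\alpha_\nu=d_Yf$, where
$$f=\beta(\nu)-\dot\sigma=r\rho\,v\sin t+r^2k.\tag{7}$$
Every $\Gamma$-invariant function $f$ that is odd in $t$ has this form. Indeed, $\rho$ is even in $t$ and $\int\rho\sin^2t\,dt>0$. We can therefore choose $v$ to match the coefficient of $\sin t$ in $f$, and then solve for $k$.

The first variation of weighted volume is a linear functional of the Hamiltonian $f$. It is unchanged under $\Gamma$ and under $f(p,t)\mapsto-f(p,-t)$. By averaging, it vanishes for all $f$ once it vanishes for the invariant odd ones. Hence $\Psi$ is $V$-stationary whenever $\mathbf u$ is a critical point of
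$$\mathcal E_r(\mathbf u)=r^{-1}\int_{\Psi(Y)}V\,d\mathrm{vol}.$$

**Step 2: the integrand.** Introduce the variables
$$q=q(\mathbf u)=\big(u,\ du,\ r\nabla^2u,\ h_t,\ h_{tt},\ r\,dh,\ r\,dh_t,\ r^2\nabla^2h\big).$$
Split the tangent bundle of $T^*N$ by the Levi-Civita connection. By (5), the point $\Psi$, the vector $T_0=r^{-1}\partial_t\Psi$ and the derivatives $T_i$ of $\Psi$ along $N$ are smooth functions of $(r,p,t,q)$, including at $r=0$. Thus
$$\mathcal E_r=\int_Y\Phi(r,p,t,q)\,dp\,dt$$
with $\Phi$ smooth near $r=0$, $q=0$.

We expand $\Phi(0,p,t,q)$, treating the entries of $q$ as independent variables. The base point is now $(p,0;u,0)\in R$, so (4) applies. Take a $g_u$-orthonormal frame $e_i$ of $T_pN$, and set
$$e=\cos t\,\partial_x+\sin t\,\partial_y,\qquad e'=-\sin t\,\partial_x+\cos t\,\partial_y,$$
$$a=\cos t\,du+r\,dh_t,\qquad b=-\sin t\,du,\qquad S=\sin t\,(r\nabla^2u)+r^2\nabla^2h.$$
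Regarding $a$ and $S_i=S(e_i,\cdot)$ as vectors in the $\eta$-directions, we have
$$T_i=e_i+a_ie+b_ie'-S_i+O(|q|^2),\qquad T_0=\rho_te+\rho e'-a+O(|q|^2).$$
The remainder in $T_i$ is orthogonal to $T_pN$, and the remainder in $T_0$ lies in the $\eta$-directions. Therefore
$$\begin{aligned}
\langle T_i,T_j\rangle&=\delta_{ij}+a_ia_j+b_ib_j+\langle S_i,S_j\rangle+O(|q|^3),\\
\langle T_i,T_0\rangle&=b_i+O(|q|^2),\\
|T_0|^2&=1+2h_t+h_{tt}^2+|a|^2+O(|q|^3).
\end{aligned}$$
The terms in $b$ cancel in the Gram determinant, which equals
$$1+2h_t+h_{tt}^2+2|a|^2+|S|^2+O(|q|^3).$$
Multiply its square root by $w(p,u)$ and use $w_x(p,0)=0$. This gives
$$\Phi(0,p,t,q)=w(1+h_t)+\tfrac12\Big[w_{xx}u^2+w\big(h_{tt}^2-h_t^2+2|a|^2+|S|^2\big)\Big]+O(|q|^3).\tag{8}$$

**Step 3: the hypotheses of Lemma 2.3.** Take $\varepsilon=r$ and $\kappa=2$. At $r=0$, (8) gives $\mathcal G_0(0)=0$ and
$$\mathcal G_0'(0)(v,k)=\big(\mathcal Jv,\ w(k_{tttt}+k_{tt})\big).$$
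The first component is invertible on invariant functions by hypothesis. The second multiplies the $j$-th Fourier coefficient by $wj^2(j^2-1)$, where $j\ge2$. This proves (a).

For (b), put $|||\mathbf v|||=\|q(\mathbf v)\|_{L^2}$. Since $q$ is linear in $\mathbf u$,
$$\langle\mathcal G_r'(\mathbf u)\mathbf v,\hat{\mathbf v}\rangle=B_r(\mathbf v,\hat{\mathbf v})+o(1)\,|||\mathbf v|||\;|||\hat{\mathbf v}|||\tag{9}$$
as $r+\|\mathbf u\|_{C^2}\to0$, where $B_r$ is the symmetric form obtained by integrating the bracket in (8). The products of $v$ with $k$ integrate to zero, because $k$ has no Fourier mode of order one. Hence
$$B_r(\mathbf v,\mathbf v)=2\pi Q(v,v)+\pi r^2\!\int_Nw|\nabla^2v|^2+\int_Yw\big(k_{tt}^2-k_t^2+2r^2|dk_t|^2+r^4|\nabla^2k|^2\big).$$
Since $\int k_t^2\,dt\le\frac14\int k_{tt}^2\,dt$, the last integral controls all the terms of $|||\mathbf v|||^2$ involving $k$.

Let $v_-$ be the component of $v$ in the negative eigenspaces of $\mathcal J$. These span a finite dimensional space of smooth functions. Put $\hat v=v-2v_-$ and $\hat{\mathbf v}=(\hat v,k)$. Nondegeneracy gives $Q(v,\hat v)\ge c\|v\|_{H^1}^2$, and
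$$\int_Nw\langle\nabla^2v,\nabla^2\hat v\rangle\ge c\|\nabla^2v\|_{L^2}^2-C\|v\|_{L^2}^2.$$
So $B_r(\mathbf v,\hat{\mathbf v})\ge c\,|||\mathbf v|||^2$ for small $r$. We also have
$$|||\hat{\mathbf v}|||\le C|||\mathbf v|||,\qquad\|\hat{\mathbf v}\|_2\le C\|\mathbf v\|_2,\qquad|||\mathbf v|||\ge cr^2\|\mathbf v\|_2.$$
Now (9) gives $\|\mathcal G'_r(\mathbf u)\mathbf v\|_{-2}\ge cr^4\|\mathbf v\|_2$, which is (b).

**Step 4: conclusion.** Lemma 2.3, with $l$ large, gives a critical point $\mathbf u_r=O(r)$ in $C^8$. Let $L_r$ be the image of the corresponding map $\Psi$. In Darboux coordinates, $L_r$ is locally the graph of the differential of a function. This function satisfies a fourth order quasilinear equation with smooth coefficients. The equation is elliptic, since its linearization has the principal symbol of $V\Delta_{L_r}^2$ (cf. [JLS, §2.2]). By Schauder theory, $L_r$ is smooth.

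Finally, keep $\mathbf u=\mathbf u_r$ fixed and vary $r$ in (5). The derivative of the weighted volume is $\mathcal E_r+r\partial_r\mathcal E_r$, which tends to $2\pi\int_NV>0$. So $L_r$ is not $V$-minimal for small $r$. ∎

We apply this to quotients of $\mathbb C^n$. Let $G\subset T^n$ be a subtorus. Let $\mathcal Z$ be a bounded, $T^n$-invariant, relatively open subset of a level set of its moment map, and suppose that $G$ acts freely on $\mathcal Z$. Complex conjugation induces an involution $\tau$ of $X=\mathcal Z/G$, and any subgroup $\Gamma\subset\{\pm1\}^n$ acts on $X$. Let $V$ be the volume of the orbits.

**Theorem 2.5.** *In this situation, suppose that $N$ satisfies the hypotheses of Theorem 2.4 and that the bundle $\mathcal Z\to X$ is trivial over $N$. Then every toric Kaehler manifold $W$ of dimension $n$ contains uncountably many nontrivial embedded $H$-minimal Lagrangian submanifolds diffeomorphic to $N\times S^1\times G$, no two of which are related by a symplectomorphism of $W$.*

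*Proof.* Linearize the action holomorphically at a fixed point. As it is effective, it becomes the standard action after an automorphism of $T^n$. Averaging gives a $T^n$-invariant local Kaehler potential. This potential is invariant under conjugation, because $\bar z\in T^n\cdot z$. So conjugation is a local antiholomorphic isometry.

Apply the equivariant Darboux theorem to the compact group generated by $T^n$ and conjugation. We obtain coordinates in which $\omega$, the action and conjugation are standard, and the metric $g_{ij}$ is Euclidean at the origin. The Kaehler metrics $g_{ij}(\delta z)$ are homothetic to the metric of $W$ near the fixed point, and they converge smoothly on bounded sets to the Euclidean metric as $\delta\to0$.

The level set, the quotient, its symplectic form and the actions of $\tau$ and $\Gamma$ do not depend on $\delta$. The quotient metric and the orbit volume converge to the Euclidean ones. Fix $\delta$ so small that Lemma 2.2 gives a $\Gamma$-nondegenerate hypersurface near $N$ for the new metric and weight. Theorem 2.4 and Proposition 2.1 then give nontrivial embedded $H$-minimal submanifolds $\widehat L_r\subset W$. Each is a principal $G$-bundle over $L_r$. The bundle is trivial, since $L_r$ lies in a tubular neighbourhood of $N$.

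The discs of Theorem 2.4 lift to $\mathcal Z$. Hence the group of periods of $\omega$ on $H_2(W,\widehat L_r)$ contains $\pi\delta^2r^2$. This group is countable and invariant under symplectomorphisms of $W$. Each equivalence class therefore contains $\widehat L_r$ for only countably many $r$. ∎

## 3. Hamiltonian minimal Lagrangian submanifolds over the Lawson surfaces

Fix $g\ge2$, and let $\xi=\xi_{2g-1,1}\subset S^3$ be Lawson's embedded minimal surface of genus $2g-1$ [La]. Since this genus is odd, the reflection symmetries of $\xi$ include four in mutually orthogonal hyperplanes (see [KW]). In suitable coordinates they generate $\Gamma=\{\pm1\}^4$. Each of them fixes a point off $\xi$, so $\Gamma$ preserves the two sides of $\xi$. It follows that
$$N=\xi/\{\pm1\}\subset\mathbb RP^3$$
is an embedded two-sided minimal surface. It is orientable with Euler characteristic $2-2g$, so it is the surface $\Sigma_g$ of genus $g$.

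Kapouleas and Wiygul [KW] proved that the Lawson surfaces $\xi_{j,1}$, $j\ge2$, have nullity $6$, so that all their Jacobi fields come from rotations. The Jacobi fields of $\xi$ are thus $\Gamma$-equivariantly identified with $\mathfrak{so}(4)$. No nonzero skew matrix commutes with all of $\Gamma$. Hence $N$ is $\Gamma$-nondegenerate, and Theorem 2.4 applies to $X=\mathbb CP^3$ with $V=1$.

For $n\ge4$, take $\mathcal Z=S^7\times T^{n-4}\subset\mathbb C^n$, and let $G$ be the product of the Hopf circle and $T^{n-4}$. The quotient is $\mathbb CP^3$, and $V$ is constant. The first Chern class of the Hopf bundle is torsion on $\mathbb RP^3$, so it vanishes on the orientable surface $N$. Thus the bundle is trivial over $N$, and Theorem 2.5 applies. We have shown:

**Theorem 3.1.** *Let $g\ge2$. Let $W$ be $\mathbb CP^3$ (with $n=3$), or any toric Kaehler manifold of dimension $n\ge4$. Then $W$ contains uncountably many nontrivial embedded $H$-minimal Lagrangian submanifolds diffeomorphic to $\Sigma_g\times T^{n-2}$.*

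## 4. Hamiltonian minimal Lagrangian submanifolds of prescribed topology

### 4.1. A family of torus actions

Let $m\ge2$ and $U=(1,2)^m$. For $s\in U$, write $s^2=(s_1^2,\dots,s_m^2)$. A pair $(A,\lambda)$ is *admissible* if $A\ge0$ is an integer and $\lambda$ is an affine function on $\mathbb R^m$, with integer coefficients, that is positive on $[1,4]^m$.

Fix admissible pairs $(A_a,\lambda_a)$, $1\le a\le d$, where $d\ge1$, and integers $\Lambda\ge1$ and $e\ge0$. Put
$$J=m+d+e,\qquad n=m+2d+J=2m+3d+e.$$
Use coordinates $z_i$ $(i\le m)$, $\zeta_a,\zeta_a'$ $(a\le d)$ and $\chi_j$ $(j\le J)$ on $\mathbb C^n$. Let $\ell_1,\dots,\ell_J$ be the functions
$$\ell_a=\lambda_a(|z_1|^2,\dots,|z_m|^2)+A_a|\zeta_a|^2\quad(a\le d),\qquad\ell_{d+i}=\Lambda|z_i|^2\quad(i\le m),$$
followed by $e$ copies of the constant $1$. Define $\mathcal Z$ by
$$|\zeta_a|^2+|\zeta_a'|^2=1,\qquad|\chi_j|^2-\ell_j=0,\qquad(|z_1|,\dots,|z_m|)\in U.\tag{10}$$

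The coefficients are integers, so the left sides of these $d+J$ equations form, up to normalization, the moment map of a torus $G=T^{d+J}$. It is the product of $d$ Hopf circles and of $J$ further circles. The $j$-th of the latter is the only factor that moves $\chi_j$, and it does so with weight one. As $\chi_j\ne0$ on $\mathcal Z$, the action is free. Making every $\chi_j$ positive gives a diffeomorphism
$$X\cong\{z:(|z_i|)\in U\}\times(\mathbb CP^1)^d.$$

One component of the fixed set of $\tau$ is $R=U\times F$, where $F=(\mathbb R/\pi\mathbb Z)^d$. Its points are represented by
$$z=s,\qquad(\zeta_a,\zeta_a')=(\cos\theta_a,\sin\theta_a),\qquad\chi_j=\sqrt{\ell_j}.\tag{11}$$
Multiplying $(\zeta_a,\zeta_a')$ by $e^{i\theta_a}$ makes (11) periodic with period $\pi$. This gives a section of $\mathcal Z\to X$ over $R$, so the bundle is trivial there.

At the points (11), the vectors tangent to the orbits are purely imaginary. The real lift (11) is therefore horizontal, and the metric of $R$ is
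$$g_R=ds^2+d\theta^2+\sum_j\big(d\sqrt{\ell_j}\big)^2.\tag{12}$$

To find $V$, note that the Hopf generators are orthonormal. After their components are removed from the other $J$ generators, the inner products of those generators become
$$\sqrt{\ell_j\ell_k}\,\Big(\delta_{jk}+\big\langle\nabla\sqrt{\ell_j},\nabla\sqrt{\ell_k}\big\rangle\Big).$$
Here gradients and inner products refer to $ds^2+d\theta^2$. The identity $\det(I+MM^t)=\det(I+M^tM)$ now gives, up to a constant factor,
$$V=\Big(\det g_R\prod_j\ell_j\Big)^{1/2},\tag{13}$$
where the determinant is taken in the coordinates $(s,\theta)$.

### 4.2. Minimal hypersurfaces in the real part

For an admissible pair, define a function on $[1,4]^m$ by
$$Z_{A,\lambda}=\int_0^\pi\big(\ell^{1/2}+A^2\cos^2\theta\sin^2\theta\;\ell^{-1/2}\big)\,d\theta,\qquad\ell=\lambda+A\cos^2\theta.$$
Put
$$Z(s)=s_1\cdots s_m\prod_{a=1}^dZ_{A_a,\lambda_a}(s^2).\tag{14}$$

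**Lemma 4.1.** *Let $N$ be a closed, connected, embedded, strongly stable $Z$-minimal hypersurface of the Euclidean cube $U$. For all large $\Lambda$, the manifold $R$ contains an embedded two-sided nondegenerate $V$-minimal hypersurface diffeomorphic to $N\times T^d$.*

*Proof.* Put $\varepsilon=(1+\Lambda)^{-1/2}$. By (12),
$$\varepsilon^2g_R=ds^2+\varepsilon^2\gamma,\qquad\gamma=d\theta^2+\sum_{a\le d}\big(d\sqrt{\ell_a}\big)^2,$$
and $\gamma$ does not depend on $\varepsilon$. We work with this rescaled metric. Let $\gamma_U$, $B$ and $H$ be the $ss$, $s\theta$ and $\theta\theta$ blocks of $\gamma$. The block $H$ is diagonal, with
$$H_{aa}=1+A_a^2\cos^2\theta_a\sin^2\theta_a/\ell_a.$$
Set $S=I+\varepsilon^2(\gamma_U-BH^{-1}B^t)$. The determinant of the metric is $\varepsilon^{2d}\det H\det S$. A covector with components $(\alpha,\beta)$ along $U$ and $F$ has squared length
$$|\alpha-BH^{-1}\beta|_{S^{-1}}^2+\varepsilon^{-2}|\beta|_{H^{-1}}^2.\tag{15}$$
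By (13), the weighted volume element of $R$ is, up to a constant factor,
$$s_1\cdots s_m\,\det S\,\prod_{a\le d}\ell_a^{1/2}H_{aa}\;ds\,d\theta.$$
In the Fermi coordinates $(p,x)$ of $N\subset U$, write it as $\Omega(p,x,\theta)\det S\,dp\,dx\,d\theta$. Then $\Omega$ is independent of $\varepsilon$. By (14), $\int_F\Omega\,d\theta$ is the function $w(p,x)$ associated with $N$ and $Z$.

Take $Y=N\times F$. Let $\mathcal H$ consist of the smooth pairs $\mathbf u=(u,h)$ with $u=u(p)$ and $\int_Fh\,d\theta=0$. For $\varepsilon>0$, every function on $Y$ can be written uniquely as $\varphi=u+\varepsilon h$. By (15), the weighted area of the graph $x=\varphi$ is a constant times
$$\mathcal E_\varepsilon=\int_Y\Omega\det S\,\Big(\big|dx-d_N\varphi+\varepsilon BH^{-1}d_Fh\big|_{S^{-1}}^2+|d_Fh|_{H^{-1}}^2\Big)^{1/2}dp\,d\theta.$$
The integrand is a smooth function of $\varepsilon$, the point of $Y$, and $(\varphi,d_N\varphi,d_Fh)$. At $\varepsilon=0$ it equals
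$$\Omega(p,\varphi,\theta)\big(1+|d_N\varphi|^2+|d_Fh|_{H^{-1}}^2\big)^{1/2}.$$
Since $w_x=0$ on $N$, we get $\mathcal G_0(0)=0$ and
$$\mathcal G_0'(0)(v,k)=\Big(\pi^{-d}\mathcal Jv,\ -\sum_a\partial_{\theta_a}\big(\Omega H_{aa}^{-1}\partial_{\theta_a}k\big)\Big).$$
The operator $\mathcal J$ is invertible. The second component is invertible on functions of mean zero on each fibre, with smooth dependence on $p$. This proves (a) of Lemma 2.3.

For (b), put $\psi=v+\varepsilon k$ and
$$|||\mathbf v|||^2=\|\psi\|^2+\|d_N\psi\|^2+\|d_Fk\|^2,$$
with $L^2$ norms. As $\varepsilon+\|\mathbf u\|_{C^1}\to0$,
$$\langle\mathcal G_\varepsilon'(\mathbf u)\mathbf v,\mathbf v\rangle=\int_Y\big(\Omega_{xx}\psi^2+\Omega|d_N\psi|^2+\Omega|d_Fk|_{H^{-1}}^2\big)+o(1)\,|||\mathbf v|||^2,$$
where the coefficients are evaluated at $x=0$. The first term equals
$$\int_Nw_{xx}v^2+O(\varepsilon)\big(\|v\|^2+\|k\|^2\big).$$
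We have $w_{xx}>0$, and $\|k\|\le C\|d_Fk\|$ by the Poincaré inequality. Moreover $v\perp k$ and $d_Nv\perp d_Nk$ in $L^2(Y)$. Hence
$$\langle\mathcal G_\varepsilon'(\mathbf u)\mathbf v,\mathbf v\rangle\ge c\,|||\mathbf v|||^2\ge c'\varepsilon^2\|\mathbf v\|_1^2.\tag{16}$$

Lemma 2.3, with $\kappa=1$, now gives a $V$-minimal graph over $N\times F$. It is smooth by elliptic regularity. By (16) its second variation is positive definite, so it is nondegenerate. ∎

### 4.3. Prescribing the hypersurface

If every $A_a$ is zero, then $\log Z$ is a concave function of $s^2$. The pairs with $A_a>0$ remove this restriction completely.

**Lemma 4.2.** *The finite sums $\mathrm{const}+\sum_a\log Z_{A_a,\lambda_a}$ over admissible pairs are dense in $C^\infty([1,4]^m)$.*

*Proof.* The closure $\mathcal S$ of these sums is closed under addition and contains the constants. Let $\lambda$ be positive on the cube and have integer coefficients. Then $Z_{0,\lambda}=\pi\lambda^{1/2}$. On the other hand, as the integer $N$ tends to infinity,
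$$N^{-5/2}Z_{N^2,N^3\lambda}=\int_0^\pi\Big[\frac1N\Big(\lambda+\frac{\cos^2\theta}N\Big)^{1/2}+\cos^2\theta\sin^2\theta\Big(\lambda+\frac{\cos^2\theta}N\Big)^{-1/2}\Big]d\theta\longrightarrow\frac\pi8\lambda^{-1/2}$$
in $C^\infty$. So $\mathcal S$ contains both $\frac12\log\lambda$ and $-\frac12\log\lambda$. Clearing denominators and passing to limits, we obtain the same for every affine $\lambda$ that is positive on the cube. Thus $\mathcal S$ contains the closed additive *group* $\mathcal S_0$ generated by these logarithms and the constants.

Suppose that $\mathcal S_0$ contains all polynomials of degree less than $j$, where $j\ge1$. For a real linear function $b$ and a large integer $N$, it then contains
$$N^j\Big[\log\Big(1+\frac bN\Big)-\sum_{i=1}^{j-1}\frac{(-1)^{i-1}}{i}\Big(\frac bN\Big)^i\Big].$$
These functions converge to $(-1)^{j-1}b^j/j$. Since $b$ is arbitrary and $\mathcal S_0$ is a group, it contains every real multiple of every $b^j$. Such powers span the homogeneous polynomials of degree $j$. By induction $\mathcal S_0$ contains all polynomials, and these are dense. ∎

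Now let $N\subset\mathbb R^m$ be any closed connected embedded hypersurface. After scaling and translating, we may assume that $N\subset U$. Choose a smooth positive function $Z_0$ on $\overline U$ such that, in Fermi coordinates near $N$,
$$Z_0\,d\mathrm{vol}_{g_x}=(1+x^2)\,dp.$$
Then $N$ is $Z_0$-minimal and strongly stable.

Apply Lemma 4.2 to $\log Z_0-\sum_i\log s_i$, regarded as a function of $s^2$. We obtain admissible pairs for which a constant multiple of the function (14) is as close to $Z_0$ in $C^\infty$ as we wish. By Lemma 2.2, there is a strongly stable $Z$-minimal hypersurface diffeomorphic to $N$. The pairs, and hence $d$, are now fixed.

For any $e\ge0$ and large $\Lambda$, Lemma 4.1 gives a nondegenerate $V$-minimal hypersurface $N\times T^d$ in $R$. The bundle $\mathcal Z\to X$ is trivial over $R$, so Theorem 2.5 applies with $\Gamma$ trivial. The resulting submanifolds are diffeomorphic to
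$$N\times T^d\times S^1\times T^{d+J}=N\times T^{n-m+1}.$$
As $e$ varies, $n$ takes every value from $2m+3d$ on. This proves our main result.

**Theorem 4.3.** *Let $N\subset\mathbb R^m$, $m\ge2$, be a closed connected embedded hypersurface. There is an integer $n_0$ such that every toric Kaehler manifold $W$ of dimension $n\ge n_0$ contains uncountably many nontrivial embedded $H$-minimal Lagrangian submanifolds diffeomorphic to $N\times T^{n-m+1}$. No two of them are related by a symplectomorphism of $W$.*

**Corollary 4.4.** (i) *Let $M^k$ be closed, connected and stably parallelizable. For all large $n$, the conclusion of Theorem 4.3 holds with submanifolds diffeomorphic to $M\times T^{n-k}$. This applies to every closed connected orientable manifold of dimension at most three.*

(ii) *Let $P$ be a finitely presented group. For all large $n$, every toric Kaehler manifold of dimension $n$, in particular $\mathbb C^n$ and $\mathbb CP^n$, contains a closed embedded $H$-minimal Lagrangian submanifold with fundamental group $P\times\mathbb Z^{n-4}$.*

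*Proof.* (i) Embed $M$ in $\mathbb R^{k+l+1}$ with $l>k$. The normal bundle is stably trivial and has rank greater than $k$, so it is trivial. The torus $T^l$ embeds as a hypersurface in a ball of $\mathbb R^{l+1}$. Hence $M\times T^l$ embeds as a hypersurface in a tubular neighbourhood of $M$, and Theorem 4.3 applies to it. Closed orientable manifolds of dimension at most three are stably parallelizable.

(ii) Embed a finite connected 2-complex with fundamental group $P$ in $\mathbb R^5$, and let $N$ be the boundary of a smooth regular neighbourhood. The complex has codimension three, so $\pi_1(N)=P$. Apply Theorem 4.3 with $m=5$. ∎

**Remark 4.1.** (i) In $\mathbb C^n$ the torus factor cannot in general be omitted, because a closed $H$-minimal Lagrangian submanifold has $H^1(L;\mathbb R)\ne0$ ([JLS, §2.3]).

(ii) Some hypothesis on the tangent bundle is also necessary. If $M\times T^{n-k}$ has a Lagrangian immersion in $\mathbb C^n$, then $TM\otimes\mathbb C$ is stably trivial. We assume that $TM$ itself is stably trivial, and we do not know whether the weaker condition suffices.

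(iii) The integer $n_0$ depends on the approximation in Lemma 4.2. Our proof does not bound it in terms of $\dim M$ alone.
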